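\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\newcommand{\bC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\tE}{\tilde{\mathcal E}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sK}{\mathsf K}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sm}{\mathsf m}

\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

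\title{Exact Current Algebra of the Chern-Simons Matrix Model\\
and the Optimal Large $N$ Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the range and the rate of the large $N$ limit of the
$\mathrm U(N)$ Chern-Simons matrix model with $p$ flavors at level $k$.
After conjugation by explicit positive operators, the currents of the model
obey the relations of $\widehat{\mathfrak{sl}}(p)_k\oplus\widehat{\mathfrak{gl}}(1)$
exactly, up to energy $\lfloor N/p\rfloor$. A Lax operator expresses all
generators of the algebra of observables through these currents. We deduce
that on states of energy at most $E\le N/2p$, all rescaled generators and
their commutators differ from their WZW limits by $O((E+1)/N)$ in operator
norm. This order is optimal, and convergence holds if and only if $E=o(N)$.
In particular, the conjecture of Hu, Li, Ye and Zhou holds for every $p$,
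uniformly in the largest possible energy window.
\end{abstract}

\tableofcontents

\section{Introduction}

The Chern-Simons matrix model of Polychronakos \cite{Poly} describes a finite
droplet of Susskind's non-commutative quantum Hall fluid \cite{Susskind}. Its
non-Abelian version \cite{DTT1} has $N\times N$ matrix oscillators
$Z,Z^\dagger$, vector oscillators $\lambda_a,\lambda^{\dagger a}$
($1\le a\le p$), and a level $k$. Dorey, Tong and Turner \cite{DTT2} proposed
that the edge of the droplet carries a chiral WZW model, whose currents are
large $N$ limits of $\lambda^{\dagger}Z^m\lambda$ and
$\lambda^{\dagger}Z^{\dagger n}\lambda$.

Hu, Li, Ye and Zhou \cite{HLYZ1} extended the question to the whole algebra of
observables, generated by
\[
e^a_{b;m,n}=\lambda^{\dagger a}\Sym(Z^mZ^{\dagger n})\lambda_b,\qquad
t_{m,n}=\Tr\Sym(Z^mZ^{\dagger n}).
\]
Put $\kappa=k+p$ and $\rho=\kappa N/p$, and rescale:
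\[
\tilde J^a_{b;m,n}=\rho^{-\frac{m+n}2}\Big(e^a_{b;m,n}-\frac kp\delta^a_bt_{m,n}\Big),
\qquad
\tilde t_{m,n}=\rho^{-\frac{m+n}2-\delta_{m,n}}t_{m,n}.
\]
They conjectured that $\tilde J_{m,n}$ and $\tilde t_{m,n}$ ($m\ne n$) converge
to currents depending only on $m-n$, and that
$\tilde t_{n,n}=\frac p{(n+1)\kappa}+O(1/N)$ \cite[Conjecture 1.1]{HLYZ1}. They
proved this for $p=1$ at each fixed energy \cite[Theorem C]{HLYZ1}.

The strongest later result that we know is due to the same authors
\cite{HLYZ2}, building on \cite{BM,GRZ}. For every $p$ they identify the limit
of the Hilbert spaces $\cH_N$ with an integrable module $\cH_\infty$. They find
the limits of the unmixed operators $e^a_{b;m,0}$ and of a combination of
$t_{2,1}$ and $t_{1,0}$ \cite[Theorem E]{HLYZ2}. From this they obtain the
relations of Dorey, Tong and Turner, with an error $C_E/N$ on states of energy
at most $E$ above the ground states. Here $E$ is fixed and the growth of $C_E$
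is not controlled. Thus these results do not say how much of the spectrum of a
droplet of $N$ particles is described by the WZW model.

\bigskip

We answer this question by solving the problem at finite $N$. In Section
\ref{sec:op} we define a positive operator $\Gamma$ on $\cH_N$, whose
eigenvalues are products over boxes of Young diagrams. Conjugating the unmixed
operators by $\Gamma^{\pm1/2}$ gives operators $I^a_{b,n}$, $n\in\mathbb Z$.

\begin{customthm}{A}[Theorem \ref{thm:lax}]
For all $N,m,n$, the operators $\Gamma^{-1/2}\tilde J^a_{b;m,n}\Gamma^{1/2}$ and
$\Gamma^{-1/2}\tilde t_{m,n}\Gamma^{1/2}$ are explicit polynomials in $1/N$,
whose coefficients are universal expressions in the $I^a_{b,j}$.
\end{customthm}

\begin{customthm}{B}[Theorem \ref{thm:iso}]
There is an energy preserving isometry $U_N:\cH_N\to\cH_\infty$ under which the
$I^a_{b,n}$ are the compressions of the WZW currents. It is onto in all energies
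up to $\lfloor N/p\rfloor$, and is not onto in energy $\lfloor N/p\rfloor+1$.
\end{customthm}

Let $\sJ^a_{b,n}$ and $\alpha_n$ be the $\widehat{\mathfrak{sl}}(p)_k$ and
$\widehat{\mathfrak{gl}}(1)_{p/\kappa}$ currents on $\cH_\infty$. Let
$\|\cdot\|_E$ be the operator norm on the states of energy at most $E$. Our main
result is the following.

\begin{customthm}{C}[Theorems \ref{thm:upper} and \ref{thm:lower}]
Let $p,k\ge1$ and $m,n\ge0$. There is a constant $C$ such that for all $N$ and
all $E\le N/2p$,
\begin{align*}
\|U_N\tilde J^a_{b;m,n}-\sJ^a_{b,m-n}U_N\|_E&\le C\,\frac{E+1}N,\\
\|U_N\tilde t_{m,n}-\alpha_{m-n}U_N\|_E&\le C\,\frac{E+1}N\qquad(m\ne n),\\
\Big\|\tilde t_{n,n}-\frac p\kappa\Big(\frac1{n+1}-\frac{k\beta_n}\rho\Big)\Big\|_E
&\le C\,\frac{E+1}{N^2},\qquad
\beta_n=\frac12\Big(4^n\Big/\binom{2n}n-1\Big).
\end{align*}
The commutators of these operators obey the Kac-Moody relations with error
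$O((E+1)/N)$. The order $(E+1)/N$ cannot be improved by any other isometric
identification of Hilbert spaces. The generators converge uniformly on energies
at most $E_N$ if and only if $E_N=o(N)$. For $p\ge2$ the same threshold applies
to the relations of Dorey, Tong and Turner.
\end{customthm}

Theorem C contains the conjecture of \cite{HLYZ1}. Its main new content is the
uniformity in $E$ and the matching lower bound. These, and Theorems A and B, do
not depend on \cite{HLYZ2}, whose fixed energy convergence of the unmixed
operators is recovered along the way.

Several ingredients have earlier sources. For $p=1$ our Lax operator is that of
Nazarov and Sklyanin \cite{NS}, up to conventions. Related constructions with
Dunkl operators appear in \cite{SV} and, with spin, in \cite{KMS}. Realizations
of the algebra of observables by chiral algebra modes are studied in \cite{GRZ}.
The product defining $\Gamma$ is the generalized Pochhammer symbol which
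compares Fock and Bergman norms \cite{FK}. That edge state inner products should
be deformations of CFT inner products was argued for trial wave functions in
\cite{DRR}. Finally, the cyclicity of $\cH_N$ and the restriction map
$\cH_{N+p}\to\cH_N$ used in Section \ref{sec:proofiso} are due to \cite{HLYZ2};
we give direct proofs of what we need.

\subsection*{Organization of the paper}

Section \ref{sec:model} sets up the model and the module $\cH_\infty$. Section
\ref{sec:op} introduces the currents and states the Lax formula. Section
\ref{sec:hilb} states the results on the Hilbert space and the large $N$ limit.
The main proofs are in Section \ref{sec:proofs}, and Section \ref{sec:summary}
lists what remains open. Appendix \ref{app} derives the semicircle law and the
filling factor for all $p$.

\section{Chern-Simons Matrix Model}\label{sec:model}

Fix $p,k\ge1$ and write $N=pM+r$ with $0\le r<p$. Repeated upper and lower
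indices are summed. We follow the conventions of \cite{HLYZ1}, with
$\epsilon_1=1$.

\subsection{Physical states}

The Fock space is $\cF=\bC[X,\Lambda]$, where $X$ is an $N\times N$ matrix and
$\Lambda$ is a $p\times N$ matrix. The oscillators act by
\[
Z^{\dagger i}_j=X^i_j,\qquad Z^i_j=\partial/\partial X^j_i,\qquad
\lambda^{\dagger a}_i=\Lambda^a_i,\qquad\lambda^i_a=\partial/\partial\Lambda^a_i,
\]
and the inner product satisfies $(Z^i_j)^*=Z^{\dagger j}_i$,
$(\lambda^i_a)^*=\lambda^{\dagger a}_i$. The physical space $\cH_N$ is the common
kernel of the operators
\[
\mu^i_j=Z^{\dagger l}_jZ^i_l-Z^{\dagger i}_lZ^l_j+\lambda^{\dagger a}_j\lambda^i_a-k\delta^i_j.
\]
Equivalently, it consists of the polynomials with
\begin{equation}\label{gauss}
f(g^{-1}Xg,\Lambda g)=(\det g)^kf(X,\Lambda),\qquad g\in\mathrm{GL}_N.
\end{equation}
The energy $H$ is the degree in $X$ minus its least value on $\cH_N$. We write
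$\cH_N^{\le E}$ for the sum of the eigenspaces with $H\le E$. Energies are always
non-negative integers.

On $\cH_N$ one has $e^a_{a;m,n}=kt_{m,n}$ \cite[Theorem 3.1]{HLYZ1}. We can
therefore combine the generators into
\begin{equation}\label{defE}
\cE^a_{b;m,n}=e^a_{b;m,n}+\delta^a_bt_{m,n},\qquad
\tE^a_{b;m,n}=\rho^{-\frac{m+n}2}\cE^a_{b;m,n}.
\end{equation}
The traceless part of $\tE_{m,n}$ is $\tilde J_{m,n}$, and its trace is
$\kappa\rho^{\delta_{m,n}}\tilde t_{m,n}$.

The Cauchy decomposition $\bC[X]=\bigoplus_\nu S_\nu(\bC^N)^*\otimes S_\nu(\bC^N)$
gives an orthogonal decomposition $\cF=\bigoplus_\nu\cF_\nu$, indexed by
partitions with at most $N$ rows. The projections $\Pi_\nu$ commute with
$\mu,\lambda,\lambda^\dagger$. By Pieri's rule, $Z^\dagger$ adds one box to $\nu$
and $Z$ removes one. Put $\cH_N(\nu)=\cH_N\cap\cF_\nu$ and
$\nu^0_i=k\lfloor(N-i)/p\rfloor$.

\begin{lemma}\label{lem:nu}
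\begin{enumerate}
\item $\cH_N(\nu)\ne0$ if and only if $\nu_i\ge\nu_{i+p}+k$ for all $i\le N-p$.
In that case $\nu\supset\nu^0$, and $\cH_N(\nu)$ has energy $E=|\nu/\nu^0|$.
\item The space of ground states $\Omega=\cH_N(\nu^0)$ is the irreducible
$\mathfrak{sl}_p$-module of highest weight $k\varpi_r$, where $\varpi_0=0$.
\item If $\cH_N(\nu)\neq0$ has energy $E$, every box $(i,j)\in\nu/\nu^0$ satisfies
$\big|\rho^{-1}(N+k+j-i)-1\big|\le pE/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\bC[\Lambda]=\bigoplus_\eta S_\eta(\bC^N)\otimes S_\eta(\bC^p)$. The
multiplicity of $\det^k$ in $S_\nu^*\otimes S_\nu\otimes S_\eta$ is the
Littlewood-Richardson number $c^{\nu+(k^N)}_{\nu\eta}$. So $\cH_N(\nu)$ is the
skew Schur module of $\mathrm{GL}_p$ with shape $(\nu+(k^N))/\nu$
\cite[I.5]{Mac}. It is nonzero exactly when no column has more than $p$ boxes,
which is the condition in (1). The differences $d_i=\nu_i-\nu_i^0$ then satisfy
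$d_i\ge d_{i+p}$ and $d_i\ge0$. For $\nu=\nu^0$ the shape consists of $M$
rectangles $p\times k$ and one rectangle $r\times k$, with no common rows or
columns. This gives (2).

If $d_i>0$, then also $d_{i-p},d_{i-2p},\dots>0$, so $i\le pE$. Since
$\nu_i^0<j\le\nu_i^0+E$ and $k+\nu_i^0=k\lceil(N-i+1)/p\rceil$, we get
\[
\rho-\kappa E\le\frac\kappa p(N-i+1)\le N+k+j-i\le\rho+k+E\le\rho+\kappa E.\qedhere
\]
\end{proof}

Let $\Delta_N$ be the determinant of the first $N$ rows in the list of rows of
$\Lambda,\Lambda X,\Lambda X^2,\dots$. It is not zero. Indeed, take $X$ diagonal
with distinct nonzero entries, and take the rows of $\Lambda$ to be indicators
of disjoint sets of suitable sizes. Then $\Delta_N$ is, up to sign, a product of
Vandermonde determinants. Counting degrees shows that $\Delta_N^k\in\Omega$.

\subsection{The WZW module}

Consider generators $\sK^a_{b,n}$, $n\in\mathbb Z$, with $\sK^a_{a,0}=0$ and
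\begin{equation}\label{KM}
[\sK^a_{b,m},\sK^c_{d,n}]=\delta^c_b\sK^a_{d,m+n}-\delta^a_d\sK^c_{b,m+n}
+m\delta_{m+n,0}\,(k\delta^a_d\delta^c_b+\delta^a_b\delta^c_d).
\end{equation}
The traceless parts $\sJ^a_{b,n}$ generate $\widehat{\mathfrak{sl}}(p)_k$. They
commute with $\alpha_n=\kappa^{-1}\sK^a_{a,n}$, and
$[\alpha_m,\alpha_n]=\frac p\kappa m\delta_{m+n,0}$.

Let $\cH_\infty$ be the tensor product of the irreducible level $k$ integrable
module with ground space $\Omega$ and the Fock space of the $\alpha_n$. It
depends on $N$ only through $r$. We use three standard facts
\cite[Chapters 11 and 12]{Kac}. First, $\cH_\infty$ is spanned by the
\emph{monomials} $\sK_{-n_1}\cdots\sK_{-n_l}\omega$, with $n_i\ge1$,
$\omega\in\Omega$ and arbitrary flavor indices. Such a monomial has energy
$H=\sum n_i$. Second, $\cH_\infty$ has a positive inner product with
$(\sK^a_{b,n})^*=\sK^b_{a,-n}$. Third, the Sugawara formula holds:
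\begin{equation}\label{sug}
\mathsf Q:=\sum_{n\ge1}\sK^c_{a,-n}\sK^a_{c,n}
=\kappa(H+h)-\tfrac12\sK^c_{a,0}\sK^a_{c,0},\qquad h=\frac{kr(p-r)}{2p}.
\end{equation}
For each $N$ we fix a unitary $\mathfrak{sl}_p$-equivariant identification of the
ground spaces of $\cH_N$ and $\cH_\infty$.

\section{Quantum Operators}\label{sec:op}

\subsection{Currents at finite \texorpdfstring{$N$}{N}}

For $\xi=(\xi_1,\dots,\xi_N)\in\cF^N$ and $\psi\in\cF$, define
\[
(x\xi)_j=Z^{\dagger i}_j\xi_i,\qquad(y\xi)_j=Z^i_j\xi_i,\qquad
(A^a\psi)_j=\lambda^{\dagger a}_j\psi,\qquad B_a\xi=\lambda^i_a\xi_i.
\]
Then $y=x^*$ and $B_a=(A^a)^*$. Operators on $\cF$ act on $\cF^N$ componentwise.
The space of covectors
\[
\cV=\{\xi\in\cF^N:\mu^i_j\xi_l=\delta^i_l\xi_j\}
\]
is preserved by $x$, $y$ and $\Pi_\nu$. Also $A^a\cH_N\subset\cV$ and
$B_a\cV\subset\cH_N$.

A word $w=w(y,x)$ has \emph{type} $(m,n)$ if it contains $m$ letters $y$ and $n$
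letters $x$. For such a word put
\[
\cE^a_b(w)=B_bwA^a,\qquad\tE^a_b(w)=\rho^{-\frac{m+n}2}\cE^a_b(w).
\]
The entries of $uZ+vZ^\dagger$ commute with one another. Hence, on $\cF$,
\begin{equation}\label{gen}
B_b(uy+vx)^nA^a=\lambda^{\dagger a}(uZ+vZ^\dagger)^n\lambda_b
+\delta^a_b\Tr(uZ+vZ^\dagger)^n.
\end{equation}
So $\cE^a_{b;m,n}$ is the average of $\cE^a_b(w)$ over the words of type $(m,n)$.

\begin{definition}
Let $G$ act on $\cF_\nu$, and $\Gamma$ on $\cH_N(\nu)$, by the positive numbers
\[
G_\nu=\prod_{(i,j)\in\nu}(N+k+j-i),\qquad
\Gamma_\nu=\prod_{(i,j)\in\nu/\nu^0}\frac{N+k+j-i}\rho.
\]
Write $\hat T=G^{-1/2}TG^{1/2}$ and $\sigma(T)=\Gamma^{-1/2}T\Gamma^{1/2}$. The
\emph{currents} on $\cH_N$ are $I^a_{b,0}=\tilde J^a_{b;0,0}$ and, for $n\ge1$,
\[
I^a_{b,-n}=B_b\hat x^nA^a,\qquad I^a_{b,n}=B_b(\hat x^*)^nA^a.
\]
\end{definition}

Clearly $(I^a_{b,n})^*=I^b_{a,-n}$ and $B_bA^a=I^a_{b,0}+\rho\delta^a_b$. On
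$\cH_N$ we have $G=G_{\nu^0}\rho^H\Gamma$. It follows that for $w$ of type
$(m,n)$ and $s\ge1$,
\begin{equation}\label{frames}
\sigma(\tE^a_b(w))=\rho^{-m}B_b\,w(\hat y,\hat x)A^a,\qquad
\tE^a_{b;s,0}=\sigma(I^a_{b,s}),\qquad\tE^a_{b;0,s}=\sigma^{-1}(I^a_{b,-s}).
\end{equation}

\subsection{Lax formula}

Let $\cW=\cH_N\otimes\bC^p[z]$, with the monomials of $\bC^p[z]$ orthonormal. Let
$\iota^a:\cH_N\to\cW$ be the inclusion as constant term of flavor $a$, and let
$\iota_a=(\iota^a)^*$. The adjoint $z^*$ of $z$ is the backward shift. The
\emph{Lax operator} on $\cW$ is defined by
\begin{equation}\label{defL}
\cL\,z^j\iota^a=\sum_{i\ge0}z^i\iota^c\,I^a_{c,i-j}-kj\,z^j\iota^a.
\end{equation}
It is symmetric, and it preserves the total energy $H+z\partial_z$.

\begin{theorem}\label{thm:lax}
For every $N$ and every word $w$, the following holds on all of $\cH_N$:
\begin{equation}\label{lax}
\sigma(\tE^a_b(w))=\rho\;\iota_b\,(1+\rho^{-1}\cL)\;
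w\big(z^*(1+\rho^{-1}\cL),\,z\big)\,\iota^a.
\end{equation}
\end{theorem}

Expand \eqref{lax} in $\cL$, and suppress the indices $a,b$. For $w$ of type
$(m,n)$ we get
\begin{equation}\label{exp}
\sigma(\tE(w))=\sum_{\ell=0}^{m+1}\rho^{1-\ell}\,T^{(\ell)}(w).
\end{equation}
Here $T^{(\ell)}(w)$ collects the terms with $\ell$ factors $\cL$. As an
expression in the currents it does not depend on $N$. Let $T^{(\ell)}_{m,n}$ be
its average over the words of type $(m,n)$.

\begin{proposition}\label{prop:coef}
With $s=m-n$ and $\beta_n$ as in Theorem C,
\[
T^{(0)}_{m,n}=\frac{\delta_{m,n}\delta^a_b}{n+1},\qquad
T^{(1)}_{m,n}=I^a_{b,s}-k\beta_n\delta_{m,n}\delta^a_b,\qquad
T^{(2)}_{m,n}=m\sum_{j>m}I^c_{b,s-j}I^a_{c,j}+P,
\]
where $P$ is a polynomial, independent of $N$, in the currents $I_j$ with
$-n\le j\le m$.
\end{proposition}

\section{Hilbert Space}\label{sec:hilb}

\subsection{Embedding at finite \texorpdfstring{$N$}{N}}

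\begin{theorem}\label{thm:iso}
For every $N$ there is an energy preserving isometry $U_N:\cH_N\to\cH_\infty$,
equal to the identity on $\Omega$, such that
\[
U_NI^a_{b,n}=\sK^a_{b,n}U_N\quad(n\ge0),\qquad
I^a_{b,n}=U_N^*\sK^a_{b,n}U_N\quad(n\in\mathbb Z).
\]
It maps $\cH_N^{\le M}$ onto $\cH_\infty^{\le M}$, where $M=\lfloor N/p\rfloor$.
It is not onto in energy $M+1$.
\end{theorem}

Theorems \ref{thm:lax} and \ref{thm:iso} determine the matrix elements in bases
of the kind used in \cite{HLYZ1}.

\begin{corollary}\label{cor:basis}
Fix a basis of $\cH_\infty$ consisting of monomials, and replace each
$\sK^a_{b,-j}$ by $\tE^a_{b;0,j}$.
\begin{enumerate}
\item The resulting states of energy at most $M$ form a basis of $\cH_N^{\le M}$.
On energies at most $M-n$, the matrix of $\tE_{m,n}$ in this basis is
$\sum_\ell\rho^{1-\ell}T^{(\ell)}_{m,n}$, with $\sK$ in place of $I$. In
particular, Conjecture 1.1 of \cite{HLYZ1} holds as $N\to\infty$ with $r$ fixed.
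\item The inner product of the states obtained from monomials $\psi,\psi'$ is
$\langle\psi,U_N\Gamma U_N^*\psi'\rangle$, and
\[
\frac{E(E-1)}{2\rho}\le\|\Gamma-1\|_E\le e^{pE^2/N}-1.
\]
So these inner products converge uniformly if and only if $E=o(\sqrt N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{frames}, the replacement is the linear map $\Gamma^{1/2}U_N^*$. This
gives the formula for inner products. With \eqref{exp} and Proposition
\ref{prop:coef} it also gives (1), since no intermediate state in \eqref{lax}
has energy above $M$. The upper bound in (2) follows from Lemma \ref{lem:nu}(3).
For the lower bound, add $E$ boxes to the first row of $\nu^0$. The $j$th new box
contributes a factor at least $1+(j-1)/\rho$.
\end{proof}

\subsection{Large \texorpdfstring{$N$}{N} limit}

The factor $\Gamma$ is far from $1$ once $E\gg\sqrt N$. Nevertheless the
operators converge in a much larger window.

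\begin{theorem}\label{thm:upper}
Fix $m,n,m',n'\ge0$ and put $s=m-n$, $s'=m'-n'$. There is a constant $C$ such that
for all $N$ and all $E\le N/2p$, the operators
\begin{gather}
\tE^a_{b;m,n}-\delta_{m,n}\delta^a_b\Big(\frac\rho{n+1}-k\beta_n\Big)-I^a_{b,s},
\label{up1}\\
[\tE^a_{b;m,n},\tE^c_{d;m',n'}]-\delta^c_bI^a_{d,s+s'}+\delta^a_dI^c_{b,s+s'}
-s\delta_{s+s',0}(k\delta^a_d\delta^c_b+\delta^a_b\delta^c_d)\label{up2}
\end{gather}
have $\|\cdot\|_E\le C(E+1)/N$.
\end{theorem}

We have $U_NI_s=\sK_sU_N$ on $\cH_N^{\le E}$ whenever $E+|s|\le M$. For
$E\le N/2p$ this excludes only finitely many pairs $(N,E)$, which can be absorbed
into $C$. Taking the traceless part and the trace of \eqref{up1} thus gives the
three estimates of Theorem C. Together with \eqref{up2} they imply Conjectures
4.1--4.3 of \cite{HLYZ1}.

The lower bounds involve only operators of the matrix model.

\begin{theorem}\label{thm:lower}
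Let $D$ be one of the operators
\begin{enumerate}
\item[(a)] $\tilde t_{m+1,n+1}-\tilde t_{m,n}$, where $m\ne n$;
\item[(b)] $\tilde J^1_{2;m+1,n+1}-\tilde J^1_{2;m,n}$, where $p\ge2$;
\item[(c)] $[\tilde J^1_{2;1,0},\tilde J^2_{1;0,1}]-\tilde J^1_{1;0,0}+\tilde J^2_{2;0,0}-k$,
where $p\ge2$.
\end{enumerate}
There is a constant $C$ such that $\|D\|_E\ge C^{-1}\min(E/N,1)$ for all
$N,E\ge C$.
\end{theorem}

The two operators in (a) or (b) have the same limit. Under any isometric
identification, one of them is therefore at distance at least $\frac12\|D\|_E$
from it. The operator (c) is the error in one of the relations of \cite{DTT2}.
This proves the optimality statements in Theorem C.

\section{Derivation of the main results}\label{sec:proofs}

\subsection{Basic relations and the Lax formula}

\begin{lemma}\label{lem:basic}
On $\cV$ we have
\begin{equation}\label{basic}
\hat y\hat x-\hat x\hat y=A^cB_c-k,\qquad\hat y=(\hat y\hat x+k)\,\hat x^*.
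\end{equation}
\end{lemma}

\begin{proof}
Put $D^i_j=Z^{\dagger i}_lZ^l_j$. Then $(yx\xi)_j=(D^i_j+N\delta^i_j)\xi_i$ and
$(xy\xi)_j=Z^{\dagger l}_jZ^i_l\xi_i$. Therefore
\[
((yx-xy)\xi)_j=\big(N\delta^i_j-\mu^i_j+\lambda^{\dagger c}_j\lambda^i_c-k\delta^i_j\big)\xi_i.
\]
On $\cV$ we have $\mu^i_j\xi_i=N\xi_j$. The first relation follows after
conjugation by $G^{1/2}$.

The $D^i_j$ generate $\mathfrak{gl}_N$, which acts on $\cF_\nu$ with highest
weight $\nu$. Hence the Casimir operator
$\mathcal C=\frac12(D^i_jD^j_i+ND^i_i)$ acts on $\cF_\nu$ by
$\sum_{(i,j)\in\nu}(N+j-i)$. From $[Z^l_m,D^i_j]=\delta^i_mZ^l_j$ we find
$[Z^l_m,\mathcal C]=(D^i_m+N\delta^i_m)Z^l_i$, that is,
$[y,\mathcal C]=yxy$.

Let $y'=\Pi_{\nu'}y\Pi_\nu$, where $\nu'$ is $\nu$ with the box $(i,j)$ removed.
Since $yx$ commutes with the projections, the last identity gives
$yx\,y'=(N+j-i)y'$. On the other hand $Gy'G^{-1}=(N+k+j-i)^{-1}y'$. Summing over
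these blocks gives $(yx+k)GyG^{-1}=y$. Conjugate by $G^{1/2}$ and use
$\hat x^*=G^{1/2}yG^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lax}]
The two relations \eqref{basic} combine to
$\hat y=\hat x\hat y\hat x^*+A^cB_c\hat x^*$. We iterate this identity. The
process stops on each vector, because $\hat x^*$ lowers the degree. So
$\hat y=\sum_{n\ge1}\hat x^{n-1}A^cB_c(\hat x^*)^n$, and on $\cH_N$
\begin{equation}\label{key}
\hat yA^a=\sum_{n\ge1}\hat x^{n-1}A^c\,I^a_{c,n}.
\end{equation}
Moving $\hat y$ through $\hat x^j$ with the first relation of \eqref{basic} gives
\begin{equation}\label{key2}
\hat y\hat x^jA^a=\sum_{i\ge1}\hat x^{i-1}A^c
\big(I^a_{c,i-j}+(\rho-kj)\delta_{i,j}\delta^a_c\big).
\end{equation}
The terms with $i>j$ come from \eqref{key}, and the others from the commutators.

Define $\pi:\cW\to\cV$ by $\pi z^j\iota^a=\hat x^jA^a$. Then \eqref{key2} and the
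definition of the currents say that
\[
\hat x\pi=\pi z,\qquad\hat y\pi=\pi z^*(\rho+\cL),\qquad B_b\pi=\iota_b(\rho+\cL).
\]
Substitute these into the first formula of \eqref{frames}.
\end{proof}

\begin{lemma}\label{lem:sug}
The Sugawara formula \eqref{sug} holds on all of $\cH_N$, with $I$ in place of
$\sK$. Consequently, for $\psi\in\cH_N^{\le E}$,
\begin{equation}\label{energy}
\sum_{n\ge0}\sum_{a,c}\|I^a_{c,n}\psi\|^2\le2\kappa(E+h)\|\psi\|^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{key}, the operator $Q=\sum_{n\ge1}I^c_{a,-n}I^a_{c,n}$ equals
$B_a\hat x\hat yA^a$. Up to additive constants,
\[
B_a(\hat y\hat x+\hat x\hat y)A^a=2\kappa\hat t_{1,1}=2\kappa H,\qquad
B_a(\hat y\hat x-\hat x\hat y)A^a=I^c_{a,0}I^a_{c,0}.
\]
Thus $Q+\frac12I^c_{a,0}I^a_{c,0}-\kappa H$ is a constant. On $\Omega$ we have
$Q=H=0$, and the Casimir $I^c_{a,0}I^a_{c,0}$ equals $2\kappa h$. So the constant
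is $\kappa h$. Both $Q$ and the Casimir are sums of terms $I^*I$, which gives
\eqref{energy}.
\end{proof}

We also need commutators of generators. Let $\sm=uy+vx$, $\sm'=u'y+v'x$ and
$T=B_d\sm'^nA^c$. The canonical relations and \eqref{gen} give
\begin{equation}\label{comm}
\begin{gathered}
[T,A^a]=\delta^a_d\sm'^nA^c,\qquad[B_b,T]=\delta^c_bB_d\sm'^n,\\
[\sm,T]=(uv'-vu')\Big(\sum_{i+j=n-1}\sm'^iA^cB_d\sm'^j+n\delta^c_d\sm'^{\,n-1}\Big).
\end{gathered}
\end{equation}
By the Leibniz rule,
\begin{equation}\label{comm2}
[B_b\sm^mA^a,T]=\delta^c_bB_d\sm'^n\sm^mA^a-\delta^a_dB_b\sm^m\sm'^nA^c
+\sum_{i+j=m-1}B_b\sm^i[\sm,T]\sm^jA^a.
\end{equation}

\subsection{Proof of the embedding theorem}\label{sec:proofiso}

We prove Theorem \ref{thm:iso} in six steps.

\medskip\noindent\textbf{Step 1: commutation relations.}
Take $\sm=\sm'=x$ in \eqref{comm2}. This shows that the $I_n$ with $n\le0$ satisfy
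\eqref{KM} on all of $\cH_N$. By adjunction, so do the $I_n$ with $n\ge0$. We claim
that for $m,n\ge1$ the relation \eqref{KM} for $[I_n,I_{-m}]$ holds on
$\cH_N^{\le E}$, provided $E+m\le M$.

Commute both sides of \eqref{key} with $I^c_{d,-m}$. By \eqref{comm}, the left
side gives
\[
\sum_{n=1}^m\hat x^{n-1}A^c\big(I^a_{d,n-m}+\rho\delta_{n,m}\delta^a_d\big)
+m\delta^c_d\hat x^{m-1}A^a-\delta^a_d\,\hat y\hat x^mA^c,
\]
and the right side gives
\[
\sum_{n\ge1}\hat x^{n-1}A^b[I^a_{b,n},I^c_{d,-m}]-\sum_{n>m}\hat x^{n-1}A^cI^a_{d,n-m}.
\]
Insert \eqref{key2}. The terms with $\rho$ cancel, and we obtain
$\sum_{n\ge1}\hat x^{n-1}A^bR_{b,n}=0$, where
\[
R_{b,n}=[I^a_{b,n},I^c_{d,-m}]-\delta^c_bI^a_{d,n-m}+\delta^a_dI^c_{b,n-m}
-n\delta_{n,m}(k\delta^a_d\delta^c_b+\delta^a_b\delta^c_d).
\]
Let $\psi\in\cH_N^{\le E}$. For $n>M$ we have $R_{b,n}\psi=0$, since this vector
would have negative energy. What remains is the polynomial identity
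\[
\sum_{n=1}^M(\Lambda X^{n-1})^b_j\;G^{1/2}R_{b,n}\psi=0,\qquad1\le j\le N.
\]
The $pM$ rows of $\Lambda,\dots,\Lambda X^{M-1}$ are independent wherever
$\Delta_N\ne0$. So all $R_{b,n}\psi$ vanish.

\medskip\noindent\textbf{Step 2: $Q$ is invertible in positive energy.}
Suppose that $\psi\ne0$ has energy $E$ and $I^a_{b,n}\psi=0$ for all $n\ge1$. We
show that $E=0$. By \eqref{key}, $f=G^{1/2}\psi$ satisfies
$\Lambda^a_i\,\partial f/\partial X^j_i=0$. The ground state $\Delta_N^k$ satisfies
the same equations. So does the rational function $\varphi=f/\Delta_N^k$, which is
$\mathrm{GL}_N$-invariant and has degree $E$ in $X$.

At a point where $f\Delta_N\neq0$, write $d\varphi=\Tr(P\,dX)+\Tr(F\,d\Lambda)$.
The three properties of $\varphi$ become
\[
\Lambda P=0,\qquad[X,P]=F\Lambda,\qquad\Tr(XP)=E\varphi.
\]
The first two imply
\[
\Lambda X^{n+1}P=\sum_{i+j=n}(\Lambda X^iF)\,\Lambda X^j.
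\]
Let $W_n$ be the span of the rows of $\Lambda,\dots,\Lambda X^n$, and let
$W_{-1}=0$. Then $W_M=\bC^N$ and $W_nP\subset W_{n-1}$. So right multiplication by
$XP$ maps $\bC^N$ into $W_{M-1}$. For $n<M$ it preserves $W_n$, and it acts on
$W_n/W_{n-1}$ by the matrix $\Lambda F$, in the basis of rows of $\Lambda X^n$.
Hence
\[
E\varphi=\Tr(XP)=M\Tr(\Lambda F)=M\Tr[X,P]=0.
\]
Thus $Q$ is positive definite in each positive energy. By induction on the energy,
$\cH_N$ is spanned by the monomials $I_{-n_1}\cdots I_{-n_l}\omega$.

\medskip\noindent\textbf{Step 3: low energies.}
The inner product of two monomials of energy at most $M$ is computed by moving
the operators $I_n$, $n\ge0$, to the right. Only the relations of Step 1 are
used, and the same computation is valid in $\cH_\infty$. With Step 2, this shows
that
\begin{equation}\label{Phi}
\Phi_N(\sK_{-n_1}\cdots\sK_{-n_l}\omega)=I_{-n_1}\cdots I_{-n_l}\omega
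\end{equation}
defines a unitary map $\cH_\infty^{\le M}\to\cH_N^{\le M}$.

\medskip\noindent\textbf{Step 4: \eqref{Phi} is well defined in all energies.}
For $f\in\cH_{N+p}$ put $(\res f)(X,\Lambda)=f(X',\Lambda')$, where
\[
X'=\begin{pmatrix}0&\Lambda\\0&X\end{pmatrix},\qquad
\Lambda'=\begin{pmatrix}1_p&0\end{pmatrix}.
\]
Then $\res f\in\cH_N$. For $n\ge1$ we have $\Lambda'X'^n=(0\ \ \Lambda X^{n-1})$ and
$\Tr X'^n=\Tr X^n$. In particular $\res\Delta_{N+p}^k=\Delta_N^k$.

The operators $e^a_{b;0,n}$ span the derivatives in the directions
$\delta\Lambda=\tau\Lambda X^n$, where $\tau$ is a $p\times p$ matrix. When $n=0$
we take $\tau$ traceless. We have $\tau\Lambda'X'^n=\Lambda'\zeta$ for the traceless
matrix
\[
\zeta=\begin{pmatrix}0&\tau\Lambda X^{n-1}\\0&0\end{pmatrix}\quad(n\ge1),\qquad
\zeta=\begin{pmatrix}\tau&0\\0&0\end{pmatrix}\quad(n=0).
\]
By \eqref{gauss}, the derivative of $f$ along $\delta\Lambda'=\Lambda'\zeta$ equals
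its derivative along
\[
\delta X'=[\zeta,X']=\begin{pmatrix}0&\tau\Lambda X^n\\0&0\end{pmatrix}.
\]
So $\res$ commutes with $\mathfrak{sl}_p$ and with all $\cE^a_{b;0,n}$, $n\ge1$.
Therefore $G^{-1/2}\res G^{1/2}$ commutes with all $I_n$, $n\le0$, and it is
nonzero on $\Omega$. By Schur's lemma, a multiple $\mathcal R$ of it is the
identity on $\Omega$. For every $j$, the map $\mathcal R^j\Phi_{N+jp}$ is defined on
$\cH_\infty^{\le M+j}$ and satisfies \eqref{Phi}. This defines $\Phi_N$ on all of
$\cH_\infty$, and $\Phi_N=\mathcal R\Phi_{N+p}$.

\medskip\noindent\textbf{Step 5: $\Phi_N\Phi_N^*=1$.}
The map $\Phi=\Phi_N$ preserves energy and intertwines $\sK_n$ with $I_n$ for
$n\le0$. By \eqref{sug} and Lemma \ref{lem:sug}, $\Phi\mathsf Q=Q\Phi$. Suppose
that $\Phi\Phi^*=1$ in energies below $E$, where $E\ge1$. In energy $E$ we then
have
\[
Q\Phi\Phi^*=\Phi\mathsf Q\Phi^*
=\sum_{n\ge1}I^c_{a,-n}\,\Phi\Phi^*\,I^a_{c,n}=Q.
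\]
By Step 2, $\Phi\Phi^*=1$ in energy $E$. Hence $U_N=\Phi_N^*$ is an isometry with
the stated intertwining properties. By Step 3 it is onto in energies at most $M$.

\medskip\noindent\textbf{Step 6: energy $M+1$.}
The determinant $\Delta_{N+p}$ has $M+1$ rows of the last flavor $p$. Multiply
each of them by $X$, and call the new determinant $\Delta'$. It is nonzero, by the
same Vandermonde evaluation as before. The state
$\Delta'\Delta_{N+p}^{k-1}\in\cH_{N+p}$ has energy $M+1$. It is killed by $\res$,
because the $p$th column of $\Delta'$ vanishes at $(X',\Lambda')$. Since
$\Phi_{N+p}$ is bijective in energy $M+1$, the map $\Phi_N$ has a kernel there.
So $U_N$ is not onto. \qed

\subsection{Computation of the leading coefficients}

\begin{proof}[Proof of Proposition \ref{prop:coef}]
Read \eqref{lax} from right to left as a path which records the degree in $z$.
Let the last factor $1+\rho^{-1}\cL$ be followed by a formal step down. The path
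then has $n$ steps $+1$, and $m+1$ further steps. Each of the latter is either an
ordinary step $-1$, or a \emph{marked} step $j-1$, where $\cL$ has changed the
degree by $j$ and contributed a current $I_j$. We deal with the diagonal term of
\eqref{defL} separately. A path contributes exactly when it starts at $0$, ends at
$-1$, and is non-negative before its last step. Call such a path admissible.

By Raney's cycle lemma \cite[\S7.5]{GKP}, a sequence of integers with sum $-1$ has
exactly one cyclic shift whose proper partial sums are all non-negative. The last
step of that shift is negative, so it is not one of the $n$ steps $+1$. Fix $\ell$
distinct values $j$ for the marked steps, with sum $s$. There are
$(m+n+1)!/(n!\,(m+1-\ell)!)$ arrangements of the steps, and a fraction
$1/(m+n+1)$ of them is admissible. Dividing by the number $\binom{m+n}m$ of words,
we get the weight $m!/(m+1-\ell)!$. For $\ell=0,1,2$ this is $1/(m+1)$, $1$ and $m$.

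This gives $T^{(0)}$ and the current in $T^{(1)}$. For $\ell=2$ the marked values
are $j$ and $s-j$. If $j>m$, then $s-j<-n$, so $j$ must come first. All other
contributions have both values in $[-n,m]$, and they make up $P$.

The diagonal term of \eqref{defL} contributes to $T^{(1)}$ only if $m=n$. Its
contribution is $-k\binom{2n}n^{-1}b_n$, where $b_n$ is the sum of the starting
heights of all down steps in all Dyck paths of length $2n$. Let $c=1+t^2c^2$ be
the Catalan series and $u=c-1$. Non-negative paths from $0$ to height $j$ are
counted by $t^jc^{j+1}$. Since $\sqrt{1-4t^2}=(1-u)/(1+u)$,
\[
\sum_nb_nt^{2n}=\sum_{j\ge1}j\,t^{2j}c^{2j+1}=\frac{u(1+u)}{(1-u)^2}
=\frac12\Big(\frac1{1-4t^2}-\frac1{\sqrt{1-4t^2}}\Big).
\]
Thus $b_n=\frac12\big(4^n-\binom{2n}n\big)=\binom{2n}n\beta_n$.
\end{proof}

\subsection{Proof of the large \texorpdfstring{$N$}{N} limit}

Put $\epsilon=(E+1)/N$. We write $T=O(\phi)$ if for every fixed $\theta<1$ there is
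a constant $C$ with $\|T\|_E\le C\phi$ for all $N$ and all $E\le\theta N/p$. The
constant may depend on $\theta,p,k$ and on the words involved. Since $\theta$ is
arbitrary, we may shift $E$ by a fixed amount, and we may discard finitely many
$N$. In particular we may multiply such estimates and take their adjoints. For
example, \eqref{energy} gives $I_j=O(\sqrt{E+1})$ for each $j\in\mathbb Z$.

\begin{lemma}\label{lem:T}
For $\ell\ge2$ we have $\rho^{1-\ell}T^{(\ell)}(w)=O(\epsilon^{\ell-1})$.
\end{lemma}

\begin{proof}
Write $\cL=\cL_++\cL_0+\cL_+^*-kz\partial_z$, where $\cL_+$ and $\cL_0$ contain the
currents with $i>j$ and $i=j$ in \eqref{defL}. Let $\psi\in\cH_N^{\le E}$. By
\eqref{energy}, both $\cL_+z^j\iota^a\psi$ and $\cL_0z^j\iota^a\psi$ have norm at
most $\sqrt{2\kappa(E+h)}\,\|\psi\|$. A vector of total energy at most $E$ is an
orthogonal sum of at most $p(E+1)$ vectors $z^j\iota^a\psi$. By Cauchy-Schwarz,
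$\cL$ has norm at most $C(E+1)$ on such vectors.

For fixed $j$ there is a better bound, $\cL z^j\iota^a=O(\sqrt{E+1})$. Indeed,
$\cL_+^*z^j\iota^a$ involves only the finitely many currents
$I_{-1},\dots,I_{-j}$.

Now $T^{(\ell)}(w)$ is a finite sum of terms
$\iota_bu_0\cL u_1\cdots\cL u_\ell\iota^a$, where the $u_i$ are words in the
contractions $z,z^*$. Each of $u_\ell\iota^a$ and $u_0^*\iota^b$ is zero or of the
form $z^j\iota$. So the two outer factors $\cL$ cost $\sqrt{E+1}$ each, and the
$\ell-2$ inner factors cost $E+1$ each.
\end{proof}

It remains to remove the conjugation $\sigma$. Say that $T$ has \emph{width} $l$
if $\Pi_{\nu'}T\Pi_\nu=0$ whenever $\nu$ and $\nu'$ differ in more than $l$ boxes.
The operator $\tE(w)$ has width $m+n$, and $I_j$ has width $|j|$. The map $\sigma$
multiplies the block $\Pi_{\nu'}T\Pi_\nu$ by $e^\tau$, where
$\tau=\frac12\log(\Gamma_\nu/\Gamma_{\nu'})$.

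\begin{lemma}\label{lem:schur}
For each $l$ and $\theta<1$ there is a constant $C$ with the following property.
If $T$ has width $l$ and $E\le\theta N/p$, then $\sigma T$, $\sigma^{-1}T$ and
$(1+\sigma)^{-1}T$ have $\|\cdot\|_E\le C\|T\|_E$.
\end{lemma}

\begin{proof}
Let $\theta'=(1+\theta)/2$. For large $N$, all partitions involved have energy at
most $\theta'N/p$. By Lemma \ref{lem:nu}(3), $\Gamma_\nu/\Gamma_{\nu'}$ is a ratio
of at most $l$ numbers in $[1-\theta',2]$. So $\tau$ lies in a fixed compact
interval. On this interval each of $e^\tau$, $e^{-\tau}$ and $(1+e^\tau)^{-1}$
agrees with a compactly supported smooth function. It can therefore be written as
$\int g(t)e^{it\tau}dt$ with $g\in L^1(\mathbb R)$. The operator to be estimated is
then $\int g(t)\,\Gamma^{-it/2}T\Gamma^{it/2}dt$, and $\Gamma^{it/2}$ is unitary and
preserves energy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
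Let $w$ have type $(m,n)$. The term $T^{(0)}(w)$ is a multiple of $\delta^a_b$, and
$T^{(1)}(w)$ is a combination of $I^a_{b,s}$ and $\delta^a_b$. By \eqref{exp} and
Lemma \ref{lem:T},
\begin{equation}\label{word1}
\sigma(\tE^a_b(w))=(\gamma_0\rho+\gamma_1)\delta^a_b+\gamma_2I^a_{b,s}+O(\epsilon).
\end{equation}
The constants $\gamma_i$ do not depend on $N$, and $\gamma_0=\gamma_1=0$ unless
$s=0$. The error term has bounded width, because all the other terms do.

Take $w=y^s$ with $s\ge1$. By \eqref{frames} and Proposition \ref{prop:coef},
\eqref{word1} reads $(\sigma^2-1)I_s=O(\epsilon)$. Applying $(1+\sigma)^{-1}$, and
then $\sigma^{-1}$, Lemma \ref{lem:schur} gives
\[
\sigma^{\pm1}(I_s)=I_s+O(\epsilon).
\]
This also holds for $s<0$, by taking adjoints, and it is trivial for $s=0$. Now
apply $\sigma^{-1}$ to \eqref{word1}. For every word we obtain
\begin{equation}\label{word2}
\tE^a_b(w)=(\gamma_0\rho+\gamma_1)\delta^a_b+\gamma_2I^a_{b,s}+O(\epsilon).
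\end{equation}
Averaging over words and using Proposition \ref{prop:coef} proves the bound for
\eqref{up1}.

For \eqref{up2}, extract coefficients of $u,v,u',v'$ in \eqref{comm2}. The
commutator $[\tE_{m,n},\tE_{m',n'}]$ is then a linear combination, with
coefficients independent of $N$, of terms
\[
\tE(w),\qquad\rho^{-1}\tE(w),\qquad\rho^{-1}\tE(w)\tE(w').
\]
Each term lowers the energy by $s+s'$. Insert \eqref{word2}. A product of two
currents divided by $\rho$ is $O(\epsilon)$. Therefore
\[
[\tE^a_{b;m,n},\tE^c_{d;m',n'}]=\gamma\rho+Y(I)+O(\epsilon),
\]
where $\gamma$ is a constant and $Y$ is an affine function of the currents of index
$s+s'$, both independent of $N$.

To identify them, fix $E$ and let $N\to\infty$ with $r$ fixed. By \eqref{up1} and
Theorem \ref{thm:iso}, the left side tends to $[\sK^a_{b,s},\sK^c_{d,s'}]$ on
$\cH_\infty^{\le E}$. Hence $\gamma=0$, and $Y(\sK)$ equals the right side of
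\eqref{KM} on all of $\cH_\infty$. Compressing this equality by $U_N$ gives the same
equality for $Y(I)$. This proves the bound for \eqref{up2}.
\end{proof}

\subsection{Proof of optimality}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may fix $r$. For large $N$ and $E\le N/2p$, all states below have energy at most
$M$. So we may replace $I$ by $\sK$. In each of the three cases,
\begin{equation}\label{DS}
\sigma(D)=\rho^{-1}S+O(\epsilon^2),
\end{equation}
where $S$ is an operator on $\cH_\infty$ which does not depend on $N$. In cases (a)
and (b) this follows from \eqref{exp}, Proposition \ref{prop:coef} and Lemma
\ref{lem:T}. Here $S$ is $\kappa^{-1}$ times the trace, respectively the $(1,2)$
entry, of $T^{(2)}_{m+1,n+1}-T^{(2)}_{m,n}$. In case (c) there is no error term, and
$S=[(T^{(2)}_{1,0})^1_2,\sK^2_{1,-1}]$.

By \eqref{KM} we have $[\sK^a_{c,j},\alpha_{-E}]=E\delta_{j,E}\delta^a_c$. For
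$E>m$, Proposition \ref{prop:coef} therefore gives
\[
[(T^{(2)}_{m,n})^a_b,\alpha_{-E}]=mE\,\sK^a_{b,s-E}.
\]
So for large $E$ we get $[S,\alpha_{-E}]=E\,\mathsf Y$, where in the three cases
\[
\mathsf Y=\alpha_{s-E},\qquad\mathsf Y=\sJ^1_{2,s-E},\qquad
\mathsf Y=\sJ^1_{1,-E}-\sJ^2_{2,-E}.
\]
Fix a unit vector $\omega\in\Omega$. By \eqref{KM}, the norms of
$\alpha_{-E}\omega$ and $\mathsf Y\omega$ are comparable to $\sqrt E$. The vector
$S\omega$ is fixed, so $\|\alpha_{-E}S\omega\|\le C\sqrt E$. Since
$S\alpha_{-E}\omega=E\,\mathsf Y\omega+\alpha_{-E}S\omega$, we find
$\|S\|_E\ge E/C$ for all large $E$.

By \eqref{DS}, there is $\delta>0$ such that $\|\sigma(D)\|_E\ge E/(CN)$ for all
large $E\le\delta N$. The operator $D$ has bounded width, so Lemma \ref{lem:schur}
gives the same bound for $\|D\|_E$, with a larger $C$. For $E>\delta N$, use that
$\|D\|_E$ is non-decreasing in $E$.
\end{proof}

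\section{Summary and outlook}\label{sec:summary}

The comparison between the matrix model and the WZW model has three sharp energy
thresholds. The Hilbert spaces, with the currents $I^a_{b,n}$, agree exactly up to
energy $\lfloor N/p\rfloor$. The original rescaled generators converge in norm for
$E=o(N)$. The inner products of the states that they create from the ground states
converge uniformly only for $E=o(\sqrt N)$.

Our constants depend on $p$, $k$ and the mode numbers, and we have not determined
this dependence. Also, Theorem \ref{thm:lower} concerns the worst states of a given
energy. It does not exclude a weaker convergence on typical states with $E\gg N$.
Theorems \ref{thm:lax} and \ref{thm:iso} hold at all energies and may be useful for
that question.

\appendix
\section{Semicircle law and filling factor}\label{app}

For $p>1$, the semicircle law is obtained in \cite[Appendix C]{HLYZ1} when $p$
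divides $N$, under an assumption on the growth of the operators $t_{m,n}$. Theorem
C removes both conditions and gives the first correction.

\begin{proposition}
Let $\psi\in\cH_N$ be a unit vector, and put
$\mathfrak m_l=N^{-1}\rho^{-l/2}\langle\psi,\Tr(Z+Z^\dagger)^l\psi\rangle$. If
$\psi$ has energy $E\le N/2p$, then the odd moments vanish and
\[
\mathfrak m_{2n}=\frac1{n+1}\binom{2n}n-\frac k{2\rho}\Big(4^n-\binom{2n}n\Big)
+O\Big(\frac{E+1}{N^2}\Big).
\]
\end{proposition}

\begin{proof}
We have $\Tr(Z+Z^\dagger)^l=\sum_m\binom lmt_{m,l-m}$. Only a term with $2m=l$
preserves the energy. So $\mathfrak m_l=0$ for odd $l$, and
$\mathfrak m_{2n}=\frac\kappa p\binom{2n}n\langle\psi,\tilde t_{n,n}\psi\rangle$.
Apply the third estimate of Theorem C.
\end{proof}

The limiting moments are those of the semicircle law on $[-2,2]$. In a unit
magnetic field the position matrix is $(Z+Z^\dagger)/\sqrt2$, so the droplet has
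radius $\sqrt{2\rho}$ and encloses $\rho$ flux quanta. Its filling factor is
$N/\rho=p/(k+p)$, which is the level of the current $\alpha_n$.

\end{document}
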